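# An elementary proof of the classification of translation equivariant Monge–Ampère operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knoerr classified the continuous, local, translation equivariant measure-valued valuations on convex functions that are unchanged by adding affine functions. They are exactly the linear combinations of minors of the Hessian. We give a short proof that uses no valuation theory, distributions, currents or representation theory. The uniform boundedness principle shows that such an operator is determined by its values on quadratic forms. A one-dimensional oscillation and the spectral theorem then identify these values. We also give elementary proofs of the other three main theorems of Knoerr's paper.

## 1. Introduction

### The theorems

For an open convex set $U\subset\mathbb R^n$, let $\operatorname{Conv}(U)$ be the space of convex functions $U\to\mathbb R$, with locally uniform convergence. Let $\mathcal M(U)=C_c(U)'$ be the space of complex Radon measures, with the weak* topology. A map $\Psi:\operatorname{Conv}(U)\to\mathcal M(U)$ may have the following properties.

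- **(Loc)** If $f=g$ on an open set, then $\Psi(f)=\Psi(g)$ on that set.
- **(Aff)** $\Psi(f+\ell)=\Psi(f)$ for all affine $\ell$.
- **(Tr)** $U=\mathbb R^n$, and $\Psi(f(\cdot+z))[B]=\Psi(f)[B+z]$ for all $z$ and all bounded Borel sets $B$.

It is a *valuation* if $\Psi(f)+\Psi(g)=\Psi(f\vee g)+\Psi(f\wedge g)$ whenever the minimum $f\wedge g$ is convex. Let $\operatorname{MAVal}$ be the space of continuous valuations satisfying (Loc), (Aff) and (Tr). Let $\operatorname{MAVal}_k$ be the subspace of those with $\Psi(tf)=t^k\Psi(f)$ for $t\ge0$.

We write $\operatorname{MA}(f)$ for the Monge–Ampère measure and $\operatorname{MA}(f_1,\dots,f_n)$ for its polarization. The notation $f[k]$ means that $f$ is repeated $k$ times. The main theorem of [K1] is the following.

**Theorem 1.** *Let $0\le k\le n$. For a continuous map $\Psi:\operatorname{Conv}(\mathbb R^n)\to\mathcal M(\mathbb R^n)$ the following are equivalent.*

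(i) *$\Psi\in\operatorname{MAVal}_k$.*

(ii) *$\Psi$ is a linear combination of maps $f\mapsto\operatorname{MA}(f[k],f_1,\dots,f_{n-k})$, where the $f_j$ are convex quadratic polynomials.*

(iii) *There is a constant complex form $\tau$ of bidegree $(n-k,k)$ on $\mathbb R^n\times(\mathbb R^n)^*$ such that, for convex $f\in C^2$ and bounded Borel $B$, the number $\Psi(f)[B]$ is the integral of $\tau$ over the part of the graph of $df$ above $B$.*

(iv) *There is a linear combination $P$ of the $k\times k$ minors of a symmetric $n\times n$ matrix such that $\Psi(f)=P(D^2f)\,dx$ for convex $f\in C^2$.*

The other three main results of [K1] are as follows.

**Theorem 2.** *Let $0\le k\le n$, and let $\mathrm{GL}(n,\mathbb R)$ act by $(g\cdot\Psi)(f)[B]=\Psi(f\circ g)[g^{-1}B]$.*

(a) *$\operatorname{MAVal}_k$ is a finite-dimensional irreducible representation.*

(b) *Its $\mathrm{SO}(n)$-invariant elements are the multiples of the $k$th Hessian measure. This is the operator for which $P$ is the $k$th elementary symmetric function $\sigma_k$ of the eigenvalues.*

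**Theorem 3.** *Let $\Psi:\operatorname{Conv}(U)\to\mathcal M(U)$ be continuous and satisfy (Loc) and (Aff). Suppose that $\Psi$ is dually simple: $\Psi((u\circ\pi_E)|_U)=0$ whenever $\pi_E$ is the orthogonal projection onto a proper subspace $E$ and $u\in\operatorname{Conv}(E)$. Then there is a unique $\psi\in C(U)$ with $\Psi(f)=\psi\operatorname{MA}(f)$ for all $f$.*

### Previous proofs

The proof of Theorem 1 in [K1] uses:

- the homogeneous decomposition of valuations, Hadwiger's characterization of volume and a Klain-type injectivity theorem;
- Goodey–Weil distributions and their Fourier–Laplace transforms;
- Fu's differential cycle;
- determinantal ideals and highest weight vectors.

Knoerr later showed that continuity and (Loc) imply the valuation property [K2, Theorem A]. He also extended the classification to operators that depend polynomially on the added affine function [K2, Theorem D], using Theorem 1 as an input. In [K3] he obtained integral representations without (Tr), through a Paley–Wiener–Schwartz theorem for Goodey–Weil distributions. I know of no earlier proof of Theorem 1 that avoids this machinery.

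### What is new

The statements are Knoerr's. The contribution here is a proof that uses none of the tools above and no result of [K1], [K2] or [K3]. It has three steps.

1. A periodization argument shows that $\Psi(f)$ is absolutely continuous when $\nabla f$ is Lipschitz. It follows that $\Psi$ is determined by its values on quadratic forms, which define a function $P$ of a matrix (§2).
2. Testing $\Psi$ on oscillating functions shows that $P$ is affine in rank-one directions (§3).
3. One inner product identity shows that such a $P$ is a combination of minors, and also of mixed discriminants (§4).

Theorems 1 and 2 follow in §5. Theorem 3 is not needed for them and is proved separately in §6.

Several ingredients are classical. Step 2 is the lamination argument from the theory of null Lagrangians. The description of Hessian null Lagrangians by minors is due to Ball, Currie and Olver [BCO]; we prove the version we need. Step 1 uses Moreau envelopes [M], whose piecewise quadratic structure for polyhedral functions is well known [RW]. The inner product in step 3 is the Fischer (or Bombieri) product.

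### Standard facts used

Apart from basic measure theory, linear algebra and subdifferential calculus, we use three facts. A function is called *polyhedral* if it is a maximum of finitely many affine functions.

- **(F1)** Locally uniformly bounded subsets of $\operatorname{Conv}(U)$ are relatively compact [R, Theorem 10.9]. Polyhedral functions are dense in $\operatorname{Conv}(U)$, and smooth convex functions are dense in $\operatorname{Conv}(\mathbb R^n)$.
- **(F2)** If $\Psi$ is continuous, $\mathcal K\subset\operatorname{Conv}(U)$ is compact and $B\subset U$ is compact, then $\sup_{f\in\mathcal K}|\Psi(f)|(B)<\infty$. This is the Banach–Steinhaus theorem on $C_0(B')$, where $B'$ is open and $B\subset B'\Subset U$. (It is also noted in [K2].)
- **(F3)** Aleksandrov's measure $\operatorname{MA}(f)[B]=\operatorname{vol}(\partial f(B))$ depends continuously on $f\in\operatorname{Conv}(U)$ and equals $\det D^2f\,dx$ for $f\in C^2$ [F, Chapter 2]. By its definition it satisfies (Loc), (Aff) and, on $\mathbb R^n$, (Tr).

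## 2. Quadratic forms determine the operator

In §§2–3, $\Psi$ is any continuous map satisfying (Loc), (Aff) and (Tr). It is not assumed to be homogeneous or a valuation.

Let $\operatorname{Sym}_n$ be the space of real symmetric $n\times n$ matrices. For positive semidefinite $A$, written $A\ge0$, put $q_A(x)=\frac12x^TAx$. Translates of $q_A$ differ from $q_A$ by affine functions, so the measure $\Psi(q_A)$ is translation invariant. Hence
$$\Psi(q_A)=P(A)\,dx$$
for some $P(A)\in\mathbb C$. We call $P$ the *symbol* of $\Psi$.

Call $f\in\operatorname{Conv}(\mathbb R^n)$ *tame* if there is $L>0$ such that, for every $a\in\mathbb R^n$, some affine function $\ell_a$ satisfies
$$0\le f(x)-\ell_a(x)\le L|x-a|^2\qquad\text{for all }x.$$
Every convex function with Lipschitz gradient is tame.

**Lemma 1.** *If $f$ is tame, then $\Psi(f)$ is absolutely continuous.*

*Proof.* The set $\mathcal K=\{F\in\operatorname{Conv}(\mathbb R^n):0\le F\le2L|x|^2\}$ is compact. By (F2) there is $C$ with $|\Psi(F)|([-1,1]^n)\le C$ for all $F\in\mathcal K$. We claim that
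$$|\Psi(f)|\big(B(a,\tfrac1{3m})\big)\le Cm^{-n}\qquad(a\in\mathbb R^n,\ m=1,2,\dots),\tag{1}$$
where $B(a,r)$ is the open ball.

By (Tr) and (Aff) we may assume $a=0$ and $\ell_a=0$. Then $w(x)=f(x)-2L|x|^2$ satisfies $-2L|x|^2\le w(x)\le-L|x|^2$. Define
$$F(x)=2L|x|^2+\sup_{z\in\frac1m\mathbb Z^n}w(x-z).$$
This function has three properties.

- Each function $2L|x|^2+w(x-z)$ is $f(x-z)$ plus an affine function, so $F$ is convex. Also $f\le F\le2L|x|^2$. Thus $F\in\mathcal K$.
- If $|x|<\frac1{3m}$ and $z\ne0$ is a lattice point, then $|x-z|\ge2|x|$, so $w(x-z)\le-4L|x|^2\le w(x)$. Thus $F=f$ on $B=B(0,\frac1{3m})$.
- For each lattice point $z$, the function $F(\cdot+z)-F$ is affine. Thus $\Psi(F)$ is $\frac1m\mathbb Z^n$-periodic.

The cube $[-1,1]^n$ contains $m^n$ disjoint lattice translates of $B$. Therefore $m^n|\Psi(f)|(B)=m^n|\Psi(F)|(B)\le C$, which is (1).

It follows that $|\Psi(f)|(B(a,r))\le C(6r)^n$ for all $a$ and all $r\le\frac13$. So $|\Psi(f)|$ vanishes on Lebesgue null sets. ∎

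Call $f$ *piecewise quadratic* if almost every point has a neighbourhood on which $f$ is a polynomial of degree at most two. On such a neighbourhood, (Loc) and (Aff) give $\Psi(f)=P(D^2f)\,dx$. If $f$ is also tame, the remaining null set carries no mass by Lemma 1. Hence
$$\Psi(f)=P(D^2f)\,dx\qquad\text{for every tame, piecewise quadratic }f.\tag{2}$$

**Lemma 2.** *Tame piecewise quadratic functions are dense in $\operatorname{Conv}(\mathbb R^n)$. Consequently $\Psi$ is determined by its symbol.*

*Proof.* It suffices to approximate a polyhedral function $p=\max_i\alpha_i$, with $\alpha_i$ affine. Consider its Moreau envelope
$$f(x)=\min_y\big(p(y)+L|x-y|^2\big).$$
It is convex, being a partial minimum of a jointly convex function. If $p$ is $\lambda$-Lipschitz, then $p-\lambda^2/(4L)\le f\le p$. So $f\to p$ as $L\to\infty$.

*The function $f$ is tame.* Let $y$ be the minimizer for $x=a$. The paraboloid $x\mapsto p(y)+L|x-y|^2$ lies above $f$ and touches it at $a$. A supporting affine function $\ell_a$ of $f$ at $a$ is therefore tangent to this paraboloid. So the paraboloid equals $\ell_a(x)+L|x-a|^2$, as required.

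*The function $f$ is piecewise quadratic.* For a nonempty index set $I$, let $H_I$ be the affine subspace on which the $\alpha_i$, $i\in I$, all agree. If $H_I\neq\emptyset$, pick $i\in I$ and put
$$r_I(x)=\min_{y\in H_I}\big(\alpha_i(y)+L|x-y|^2\big).$$
The minimizer here is an affine function of $x$, so $r_I$ is a polynomial of degree at most two.

Given $x$, let $y$ be the minimizer defining $f(x)$, and let $I=\{i:\alpha_i(y)=p(y)\}$. Near $y$ in $H_I$ we have $p=\alpha_i$ for $i\in I$. So $y$ is a local, hence global, minimizer of the convex problem defining $r_I(x)$, and $f(x)=r_I(x)$.

Thus the continuous function $f$ takes at each point the value of one of finitely many polynomials. Outside the null set where two distinct ones among them agree, $f$ coincides locally with a single one.

The last assertion of the lemma follows from (2) and continuity. ∎

## 3. The symbol is affine in rank-one directions

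**Lemma 3.** *The symbol extends to a polynomial $P$ on $\operatorname{Sym}_n$ such that $t\mapsto P(A+tvv^T)$ is affine for all $A\in\operatorname{Sym}_n$ and $v\in\mathbb R^n$.*

*Proof.* Fix $A\ge0$, $v\ne0$ and $0<\theta<1$. Let $\chi$ be the indicator function of $[0,\theta)+\mathbb Z$, and put
$$g_m(s)=\int_0^s\!\int_0^t\chi(mr)\,dr\,dt,\qquad f_m(x)=q_A(x)+g_m(v\cdot x).$$
The functions $f_m$ are tame and piecewise quadratic, so (2) gives
$$\Psi(f_m)=\Big(P(A)+\chi(m\,v\cdot x)\big(P(A+vv^T)-P(A)\big)\Big)\,dx.$$
As $m\to\infty$, we have $f_m\to q_{A+\theta vv^T}$ locally uniformly and $\chi(m\,v\cdot x)\to\theta$ weakly. By continuity of $\Psi$,
$$P(A+\theta vv^T)=(1-\theta)P(A)+\theta P(A+vv^T).$$
Since $v$ can be rescaled, $t\mapsto P(A+tvv^T)$ is affine on $[0,\infty)$.

Consequently, for any vectors $v_1,\dots,v_N$, the function $P(\sum t_iv_iv_i^T)$ is affine in each $t_i\ge0$, and so is a polynomial on $[0,\infty)^N$. Choose the $v_iv_i^T$ to form a basis of $\operatorname{Sym}_n$. This gives a polynomial $\tilde P$ on $\operatorname{Sym}_n$ that equals $P$ near $A_0=\sum v_iv_i^T$.

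Any $A\ge0$ is a sum of matrices $vv^T$, so $P(sA_0+tA)$ is also a polynomial in $s,t\ge0$. It agrees with $\tilde P(sA_0+tA)$ near $(s,t)=(1,0)$, hence at $(0,1)$. Thus $\tilde P$ extends $P$. The second derivative of $\tilde P$ in the direction $vv^T$ vanishes on positive definite matrices, hence everywhere. ∎

## 4. Linear algebra

Let $N_k$ be the space of complex $k$-homogeneous polynomials on $\operatorname{Sym}_n$ whose second derivative in every direction $vv^T$ vanishes. By Lemma 3, the degree $k$ component of a symbol lies in $N_k$.

For $P\in N_k$, vectors $v_i$ and real numbers $t_i$,
$$P\Big(\sum_it_iv_iv_i^T\Big)=\sum_{|I|=k}\Big(\prod_{i\in I}t_i\Big)\,P\Big(\sum_{i\in I}v_iv_i^T\Big),\tag{3}$$
because the left side is $k$-homogeneous in $t$ and affine in each $t_i$.

Call a real $n\times k$ matrix $V$ with orthonormal columns a *frame*. Applying (3) to the spectral decomposition of a matrix shows that $N_k=0$ for $k>n$, and that for $k\le n$
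$$P=0\quad\text{if}\quad P(VV^T)=0\text{ for all frames }V.\tag{4}$$
Moreover, for every frame $V$,
$$P(VSV^T)=P(VV^T)\det S\qquad(S\in\operatorname{Sym}_k).\tag{5}$$
To see this, write $S=\sum_{i=1}^kt_iu_iu_i^T$ with $u_i$ orthonormal, and apply (3) to $v_i=Vu_i$.

Let $D$ be the mixed discriminant, that is, the symmetric multilinear form with $D(A,\dots,A)=\det A$.

**Lemma 4.** *For $0\le k\le n$, each of the following families of polynomials in $A$ spans $N_k$:*

(a) *$p_V(A)=\det(V^TAV)$, where $V$ is a frame;*

(b) *$D(A[k],B_1,\dots,B_{n-k})$, where $B_j\ge0$;*

(c) *the $k\times k$ minors of $A$.*

*Proof.* For $k=0$ all four spaces consist of the constants. Let $k\ge1$. First,
$$\operatorname{span}(\mathrm a)\subset\operatorname{span}(\mathrm b)\subset\operatorname{span}(\mathrm c)\subset N_k.$$
For the first inclusion put $B=\mathrm{Id}-VV^T\ge0$. In an orthonormal basis extending $V$, one sees that $p_V(A)$ is the coefficient of $t^{n-k}$ in $\det(A+tB)$. This coefficient is $\binom nkD(A[k],B[n-k])$.

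For the second, a polynomial in (b) is an average of determinants with $k$ columns taken from $A$ and the others constant. Apply Laplace expansion along those $k$ columns. The third inclusion holds because a determinant is affine in any direction of rank at most one.

It remains to show that the $p_V$ span $N_k$. Identify $k$-homogeneous polynomials on a Euclidean space with symmetric $k$-tensors, and give them the standard Hermitian product of tensors. Composition with a linear map $T$ acts on tensors as $(T^*)^{\otimes k}$, so
$$\langle P,R\circ T\rangle=\langle P\circ T^*,R\rangle.$$
With the trace inner products on $\operatorname{Sym}_n$ and $\operatorname{Sym}_k$, the adjoint of $T(A)=V^TAV$ is $T^*(S)=VSV^T$. So for $P\in N_k$, (5) gives
$$\langle P,p_V\rangle=\langle P\circ T^*,\det\rangle=P(VV^T)\,\langle\det,\det\rangle.$$
By (4), the only element of $N_k$ orthogonal to all $p_V$ is zero. ∎

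## 5. Proofs of Theorems 1 and 2

We must also check that the operators in (ii) are valuations. This is known, and is a case of [K2, Theorem A]. We include a proof for completeness.

**Lemma 5.** *A continuous map $\Psi$ satisfying (Loc) is a valuation.*

*Proof.* Suppose $h=f\wedge g$ is convex. For $\varepsilon>0$ put $f_\varepsilon=(f-\varepsilon)\vee h$ and $g_\varepsilon=(g-\varepsilon)\vee h$. On the open set $\{f<h+\varepsilon\}$ we have $f_\varepsilon=h$ and $g_\varepsilon=f_\varepsilon\vee g_\varepsilon$. The same holds with $f$ and $g$ exchanged, and the two open sets cover the domain. By (Loc),
$$\Psi(f_\varepsilon)+\Psi(g_\varepsilon)=\Psi(f_\varepsilon\vee g_\varepsilon)+\Psi(h).$$
Let $\varepsilon\to0$. ∎

**Proof of Theorem 1.** Recall the polarization formula
$$\operatorname{MA}(f_1,\dots,f_n)=\frac1{n!}\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}\operatorname{MA}\Big(\sum_{i\in I}f_i\Big).$$
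Together with (F3), it shows that $f\mapsto\operatorname{MA}(f[k],q_{B_1},\dots,q_{B_{n-k}})$ is continuous and satisfies (Loc), (Aff) and (Tr). For $f\in C^2$ its value is $D(D^2f[k],B_1,\dots,B_{n-k})\,dx$.

By Lemma 4(b), for each $P\in N_k$ there is therefore a linear combination $\Psi_P$ of these maps with
$$\Psi_P(f)=P(D^2f)\,dx\qquad\text{for convex }f\in C^2.$$
Since smooth functions are dense, $\Psi_P$ is the only continuous map with this property, and it is $k$-homogeneous. By Lemma 5, $\Psi_P\in\operatorname{MAVal}_k$.

By Lemma 4, each of (ii) and (iv) now says that $\Psi=\Psi_P$ for some $P\in N_k$. So they are equivalent and imply (i).

Conversely, assume (i). The symbol $P$ of $\Psi$ is $k$-homogeneous, so $P\in N_k$ by Lemma 3. The maps $\Psi$ and $\Psi_P$ have the same symbol, so they are equal by Lemma 2.

Finally, the forms $dx_I\wedge dy_J$ with $|I|=n-k$ and $|J|=k$ are a basis of the constant forms of bidegree $(n-k,k)$. The pullback of $dx_I\wedge dy_J$ under $x\mapsto(x,df(x))$ is $\pm\det\big((D^2f)_{J,I^c}\big)\,dx$, with a sign depending only on $I$. Hence (iii) and (iv) are equivalent. ∎

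Without the homogeneity assumption, the same argument gives $\Psi=\sum_{k=0}^n\Psi_{P_k}$, where the $P_k$ are the homogeneous components of the symbol. So the decomposition $\operatorname{MAVal}=\bigoplus_{k=0}^n\operatorname{MAVal}_k$ also follows.

**Proof of Theorem 2.** The symbol identifies $\operatorname{MAVal}_k$ with the finite-dimensional space $N_k$. The case $k=0$ is trivial, so let $k\geq1$. If $\Psi$ has symbol $P$, then $g\cdot\Psi$ has symbol $A\mapsto|\det g|^{-1}P(g^TAg)$.

(a) Let $W\subset N_k$ be an invariant subspace and let $0\ne P\in W$. Since $W$ is closed, it contains $A\mapsto P(g^TAg)$ for every real matrix $g$, invertible or not. By (4), there is a frame $V_0$ with $P(V_0V_0^T)\ne0$. For any frame $V$, take $g=VV_0^T$. Then (5) gives
$$P(g^TAg)=P(V_0V_0^T)\,p_V(A).$$
So $W$ contains every $p_V$, and $W=N_k$ by Lemma 4.

(b) The group $\mathrm{SO}(n)$ acts transitively on the rank $k$ orthogonal projections $VV^T$. An invariant $P$ therefore takes a constant value $c$ on them. Applying (3) to a spectral decomposition gives $P=c\,\sigma_k$. Conversely, $\sigma_k$ is invariant, and it lies in $N_k$ because it is the sum of the principal $k\times k$ minors. ∎

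## 6. Proof of Theorem 3

As in [K1], we first reduce to point masses. We then use (F2) in place of the theory of valuations on convex bodies. Functions on $\mathbb R^n$ are tacitly restricted to $U$.

**Step 1: point masses.** For a convex polytope $K$ and $x\in U$ put
$$h_{K,x}(y)=\max_{p\in K}p\cdot(y-x),\qquad c(K,x)=\Psi(h_{K,x})[\{x\}].$$
By (Aff), $\Psi(h_{K,x})$ is unchanged when $K$ is translated. By dual simplicity it therefore vanishes when $\dim K<n$.

A polyhedral function $f$ agrees near each point $x$ with $f(x)+h_{\partial f(x),x}$, and $\dim\partial f(x)=n$ for only finitely many $x$. So (Loc) gives
$$\Psi(f)=\sum_{x\in U}c(\partial f(x),x)\,\delta_x.\tag{6}$$
In particular $\Psi(h_{K,x})=c(K,x)\delta_x$. Testing against a function equal to $1$ near a given point shows that $c(K,\cdot)$ is continuous.

Let $Q=[0,1]^n$ and $\psi(x)=c(Q,x)$. It suffices to prove
$$c(K,x)=\psi(x)\operatorname{vol}K.\tag{7}$$
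Indeed, (6) then gives $\Psi(f)=\psi\operatorname{MA}(f)$ for polyhedral $f$, hence for all $f$ by continuity. Uniqueness of $\psi$ follows from $\operatorname{MA}(h_{Q,x})=\delta_x$.

From now on fix $x$ and write $c(K)=c(K,x)$.

**Step 2: dissections.** Suppose finitely many hyperplanes $\{\ell_j=0\}$ cut an $n$-dimensional polytope $K$ into $n$-dimensional cells $K_i$. We claim that
$$c(K)=\sum_ic(K_i),\qquad\text{and}\qquad\sum_i|c(K_i)|\le C\ \text{ if }K=Q,\tag{8}$$
where $C$ does not depend on the hyperplanes.

The cells are the maximal regions of $K$ on which the convex function $u=\sum_j|\ell_j|$ is affine. Let $a_i$ be the gradient of $u$ on $K_i$; these vectors are distinct. For $\varepsilon>0$ put
$$f_\varepsilon(y)=\max_{p\in K}\big(p\cdot(y-x)-\varepsilon u(p)\big).$$
The maximum is attained at a vertex of a cell, so $f_\varepsilon$ is polyhedral. The subdifferential $\partial f_\varepsilon(y)$ is the set of maximizers [R, Theorem 23.5]. This set is $K_i$ if $y=x+\varepsilon a_i$, and it has empty interior for all other $y$. For small $\varepsilon$, (6) therefore gives
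$$\Psi(f_\varepsilon)=\sum_ic(K_i,x+\varepsilon a_i)\,\delta_{x+\varepsilon a_i}.$$
As $\varepsilon\to0$ we have $f_\varepsilon\to h_{K,x}$, which proves the first part of (8).

If $K=Q$, then $f_\varepsilon-f_\varepsilon(x)$ lies in the compact set of $\sqrt n$-Lipschitz convex functions vanishing at $x$. Apply (F2) to this set and a fixed closed ball in $U$ around $x$, and let $\varepsilon\to0$. This proves the second part.

**Step 3: counting cubes.** Cutting $Q$ into $m^n$ equal cubes gives $c(\frac1mQ)=m^{-n}\psi(x)$.

Next let $R\subset\frac1mQ$ be an $n$-dimensional polytope. Place a translate of $R$ in each of the $m^n$ small cubes, and cut $Q$ by all facet hyperplanes of these translates. Each translate is a union of cells, so the two parts of (8) give $|c(R)|\le Cm^{-n}$.

Finally, cut an arbitrary $n$-dimensional polytope $K$ by the coordinate grid of mesh $1/m$. There are $m^n\operatorname{vol}K+O(m^{n-1})$ full cubes. There are $O(m^{n-1})$ other cells, each contained in a grid cube. By (8),
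$$c(K)=\psi(x)\operatorname{vol}K+O(1/m).$$
Letting $m\to\infty$ proves (7). ∎

## References

- **[BCO]** J. M. Ball, J. C. Currie, P. J. Olver, *Null Lagrangians, weak continuity, and variational problems of arbitrary order*, J. Funct. Anal. 41 (1981), 135–174.
- **[F]** A. Figalli, *The Monge–Ampère Equation and Its Applications*, European Mathematical Society, 2017.
- **[K1]** J. Knoerr, *Monge–Ampère operators and valuations*, Calc. Var. Partial Differential Equations 63 (2024), Article 89; arXiv:2303.16000.
- **[K2]** J. Knoerr, *Polynomial local functionals on convex functions*, arXiv:2512.15402.
- **[K3]** J. Knoerr, *Integral representation of polynomial local functionals on convex functions*, arXiv:2604.24485.
- **[M]** J.-J. Moreau, *Proximité et dualité dans un espace hilbertien*, Bull. Soc. Math. France 93 (1965), 273–299.
- **[R]** R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
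- **[RW]** R. T. Rockafellar, R. J.-B. Wets, *Variational Analysis*, Springer, 1998.
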